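\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setenumerate[1]{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\DC}{\mathbb{C}}
\newcommand{\DR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Lie}{Lie}

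\title{The smooth locus of an equivariant derived category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex affine algebraic group and $X$ a $G$-variety. We show that the equivariant derived category of $X$, with coefficients in any field, is homologically smooth over that of a point if and only if the unipotent radical of $G$ has finitely many orbits in $X$. Lunts and Schn\"urer treated real coefficients, assuming that there are finitely many $G$-orbits and that $G$ and all stabilizers are connected. We also determine all primes of $H^*(BG)$ at which the category is smooth, and we do so relative to an arbitrary homomorphism $G\to Q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We classify the homologically $G$-smooth varieties, and we compute the smooth locus of the remaining ones. Throughout, $G$ is a complex affine algebraic group, possibly disconnected, $X$ is a complex $G$-variety, and $k$ is a field of characteristic $p\geq 0$.

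We begin with the definition. The equivariant constructible derived category $D^b_{G,c}(X;k)$ is a module over the tensor category $D^b_{G,c}(\pt;k)$. We call $X$ \emph{$G$-smooth} if the diagonal bimodule is perfect relative to this base. For connected $G$ and $k=\DR$ this is the notion introduced by Lunts and Schn\"urer \cite{LS}. Assuming in addition that there are finitely many orbits and that all stabilizers are connected, they prove that $X$ is $G$-smooth if and only if every orbit is $\DR$-acyclic, or equivalently an affine space \cite[Thms.~1.1, 1.2]{LS}. We know of no later work that weakens these hypotheses. Our first result removes all of them.

\begin{theorem}[see Corollary~\ref{c:global}]\label{t:intro-global}
For arbitrary $G$, $X$ and $k$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is $G$-smooth.
\item The unipotent radical $R_u(G)$ has finitely many orbits in $X$.
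\item There are finitely many $G$-orbits in $X$, and their connected components are affine spaces.
\end{enumerate}
\end{theorem}

For connected $G$, both assumptions on the action made in \cite{LS} are therefore consequences of smoothness. The criterion by acyclicity does not extend to disconnected stabilizers. If $N\subset\mathrm{SL}_2$ is the normalizer of a maximal torus, then $\mathrm{SL}_2/N$ has the homotopy type of $\DR P^2$. It is $\DR$-acyclic but not $\mathrm{SL}_2$-smooth.

Since $G$-smoothness is rare, one wants to know where it fails. The category can be localized at any homogeneous prime $\fp$ of $H_G:=H^*(BG;k)$. Quillen's stratification attaches to $\fp$ a subgroup $E\subset G$, unique up to conjugacy, which we call its \emph{vertex}. It is a torus if $p=0$ and an elementary abelian $p$-group if $p>0$.

\begin{theorem}[see Theorem~\ref{t:local} and Corollary~\ref{c:closed}]\label{t:intro-local}
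Let $\fp$ have vertex $E$. Then $X$ is $G$-smooth at $\fp$ if and only if $R_u(Z_G(E))$ has finitely many orbits in the fixed locus $X^E$. The primes at which $X$ is $G$-smooth form an open set.
\end{theorem}

The maximal homogeneous ideal has trivial vertex and gives back Theorem~\ref{t:intro-global}. For reductive $G$ the criterion says that $X^E$ is finite. For example, if $p=0$, the flag variety of a connected reductive group is $G$-smooth exactly off the discriminant. If $\DC^*$ acts linearly on $\mathbb{P}^n$, there are usually infinitely many orbits, and $\mathbb{P}^n$ is smooth at the zero ideal if and only if the weights are pairwise distinct in $k$.

Both results are the case $Q=G$ of the following theorem.

\begin{theorem}[see Theorems~\ref{t:homogeneous} and \ref{t:reduction}]\label{t:intro-relative}
Let $\phi\colon G\to Q$ be a homomorphism of complex affine algebraic groups. Let $\fp\subset H_G$ have vertex $E$, and put $Z=Z_Q(\phi(E))$. The following conditions are equivalent:
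\begin{enumerate}
\item The localization of $D^b_{G,c}(X;k)$ at $\fp$ is smooth over $D^b_{Q,c}(\pt;k)$.
\item Only finitely many $G$-orbits meet $X^E$, and for each $x\in X^E$ the homomorphism $Z_{G_x}(E)^0\to Z^0/R_u(Z)$ is surjective.
\end{enumerate}
\end{theorem}

In particular, taking $Q$ trivial, $D^b_{G,c}(X;k)$ is smooth over $k$ if and only if there are finitely many $G$-orbits. For a finite group acting on a point this is an instance of \cite[Thm.~1]{ELS}.

Let us describe the proofs and their sources. The passage from $X$ to its orbits follows the plan of \cite{LS}, and the final obstruction to smoothness is an amplitude estimate from there. For a homogeneous space, \cite{LS} uses that $H_G$ is a polynomial ring and that the constant sheaf is a generator. Neither is available here. Instead we show that restriction to a subgroup becomes smooth once the Euler class of the tangent representation is inverted (Proposition~\ref{p:euler}). The mechanism is the self-intersection formula, familiar from \cite{AB}. For subgroups of finite index it reduces to the separability of restriction, cf.\ \cite{BDS}. This proposition gives sufficiency, and it also gives necessity, because it lets us shrink a stabilizer until the constant sheaf generates. The vanishing of the localized category in the absence of fixed points (Lemma~\ref{l:vanishing}) is a form of the classical localization theorem. Categorical versions of that theorem appear in \cite{Tr,KR}.

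The reader may start with Section~\ref{s:main} and consult the formal results of Section~\ref{s:rigid} and the recollections of Section~\ref{s:equivariant} as they are used. Section~\ref{s:restriction} treats restriction functors, Section~\ref{s:homogeneous} homogeneous spaces, and Section~\ref{s:reduction} general varieties. In Section~\ref{s:results} we specialize to $Q=G$.

\section{Smoothness over a rigid base}\label{s:rigid}

In positive characteristic, cochain algebras are commutative only up to coherent homotopy. We therefore work with compactly generated $k$-linear stable $\infty$-categories. Commutative algebras are $E_\infty$-algebras, and all functors and tensor products are derived.

\subsection{Linear categories}

A symmetric monoidal category $\cR$ is \emph{rigid} if its unit $\one$ is compact and its compact objects are dualizable. A morphism of rigid categories is a symmetric monoidal functor preserving colimits. An \emph{$\cR$-category} is a compactly generated $\cR$-module, and an \emph{$\cR$-functor} is an $\cR$-linear functor preserving colimits. If an $\cR$-functor $u$ preserves compact objects, then its right adjoint $u^R$ is an $\cR$-functor and the adjunction is $\cR$-linear \cite[Ch.~1, \S9]{GR}.

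Let $\End_\cR(\cC)$ be the category of $\cR$-functors from $\cC$ to itself. For compact $a,b\in\cC$ put $t_a=(?\otimes a)\colon\cR\to\cC$ and $\theta_{a,b}=t_b\,t_a^R$. By adjunction,
\[
\Hom(\theta_{a,b},\Phi)=\Hom(b,\Phi(a))\qquad\text{for }\Phi\in\End_\cR(\cC).
\]
So the $\theta_{a,b}$ are compact generators of $\End_\cR(\cC)$. It suffices to let $a$ and $b$ range over a set of compact generators of $\cC$.

\begin{definition}
An $\cR$-category $\cC$ is \emph{smooth over $\cR$} if $\id_\cC$ is compact in $\End_\cR(\cC)$. Equivalently, $\id_\cC$ lies in the thick subcategory generated by finitely many $\theta_{a,b}$.
\end{definition}

If $\cC$ is the category of modules over an algebra $A$ in $\cR$, then $\End_\cR(\cC)$ is the category of $A$-bimodules, and smoothness means that the diagonal bimodule is compact. A morphism of rigid categories sends smooth algebras to smooth algebras.

\begin{lemma}\label{l:transport}
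Let $u,v\colon\cC\to\cD$ be $\cR$-functors preserving compact objects, and let $\cC$ be smooth over $\cR$. Then $vu^R$ is compact in $\End_\cR(\cD)$. In particular, $\cD$ is smooth over $\cR$ if $\id_\cD$ is a retract of $uu^R$.
\end{lemma}

\begin{proof}
The exact functor $\Phi\mapsto v\Phi u^R$ sends $\theta_{a,b}$ to $\theta_{ua,vb}$. Hence it preserves compact objects.
\end{proof}

\begin{corollary}\label{c:transitive}
Let $\cR\to\cS$ be a morphism of rigid categories. If $\cS$ is smooth over $\cR$ and $\cC$ is smooth over $\cS$, then $\cC$ is smooth over $\cR$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:transport} to $t_a,t_b\colon\cS\to\cC$. It shows that the forgetful functor $\End_\cS(\cC)\to\End_\cR(\cC)$ sends the generators $\theta_{a,b}$ to compact objects.
\end{proof}

\subsection{Localization}

Let $\cR\to\cS$ be a morphism of rigid categories, and let $S$ be a multiplicative set of homogeneous elements of $\Hom^*_\cS(\one,\one)$. We recall the standard central localization, cf.\ \cite[\S3.3]{HPS}.

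For an $\cS$-category $\cC$, let $S^{-1}\cC$ be the full subcategory of objects on which $S$ acts invertibly. It is the category of modules over an idempotent commutative algebra $S^{-1}\one$. The functor $\ell=(S^{-1}\one\otimes ?)\colon\cC\to S^{-1}\cC$ is left adjoint to the inclusion and sends compact generators to compact generators. For compact $a$ we have $\Hom^*(\ell a,\ell M)=S^{-1}\Hom^*(a,M)$. All $\cS$-functors and their adjunctions pass to the localizations, and $S^{-1}\cS$ is rigid.

If $S$ consists of the homogeneous elements outside a homogeneous prime $\fp$, we write $\cC_\fp$. If it consists of the powers of $e$, we write $\cC[e^{-1}]$.

\begin{lemma}\label{l:localize}
If $\cC$ is smooth over $\cR$, so is $S^{-1}\cC$. Moreover, $S^{-1}\cC$ is smooth over $\cS$ if and only if it is smooth over $S^{-1}\cS$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{l:transport}, since $\ell\ell^R\cong\id$. In the second claim the two categories of endofunctors agree, since $S^{-1}\one$ is idempotent.
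\end{proof}

\subsection{A criterion for coconnective algebras}

\begin{lemma}\label{l:coconnective}
Let $C$ be an augmented dg $k$-algebra with $\dim H(C)<\infty$, $H^{<0}(C)=0$ and $H^0(C)=k$. If $\dim H(k\otimes_Ck)<\infty$, then $H(C)=k$.
\end{lemma}

\begin{proof}
The fiber $\bar C$ of $C\to k$ has cohomology in positive degrees. Let $M$ be a module whose lowest nonzero cohomology is in degree $n$. The normalized bar construction shows that $M\otimes_C\bar C$ has cohomology in degrees $>n$. Hence $H^n(M)\to H^n(M\otimes_Ck)$ is injective.

A nonzero class in $H^n(M)$ therefore gives a morphism $C[-n]\to M$ that stays nonzero after applying $?\otimes_Ck$. Its cone is again bounded below, and passing to the cone lowers $\dim H(?\otimes_Ck)$ by one. Starting from $M=k$, we reach the zero module in finitely many steps. So $k$ is perfect. But if $H(C)\neq k$, every nonzero perfect $C$-module has cohomology in at least two degrees \cite[Lemma~3.39]{LS}.
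\end{proof}

\section{Equivariant derived categories and their localizations}\label{s:equivariant}

From now on, groups are complex affine algebraic groups unless they are called compact. Subgroups are closed, and $G^0$ is the identity component of $G$. If $p=0$, a ``$p$-group'' means the trivial group. We use two standard facts about a diagonalizable subgroup $E\subset G$.

\begin{enumerate}[label=(G\arabic*)]
\item Every reductive subgroup of $G$ lies in a Levi subgroup. If $L$ is a Levi subgroup containing $E$, then $Z_L(E)$ is a Levi subgroup of $Z_G(E)$.
\item If $Y$ is a homogeneous $G$-variety, the connected components of $Y^E$ are the $Z_G(E)^0$-orbits in $Y^E$. Indeed, $(\Lie G)^E$ surjects onto each tangent space $(T_yY)^E$, so these orbits are open.
\end{enumerate}

\subsection{The categories}

Let $\cC_G(X)$ be the ind-completion of the natural enhancement of $D^b_{G,c}(X;k)$, see \cite{BL}. Put $\cR_G=\cC_G(\pt)$. We need the following facts.

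\begin{enumerate}[label=(E\arabic*)]
\item The compact objects of $\cR_G$ are the bounded complexes on $BG$ whose cohomology sheaves are local systems of finite rank. So $\cR_G$ is rigid, $\Hom^*(\one,\one)=H_G$, and restriction to a Levi subgroup is an equivalence.
\item For a morphism $f$ of $G$-varieties, the functors $f^*,f_*,f_!,f^!$ extend to $\cR_G$-functors preserving compact objects, with the usual adjunctions. The induction equivalence $\cC_G(G/H)\simeq\cR_H$ identifies pullback from a point with restriction $\cR_G\to\cR_H$.
\item Let $\pi_0G$ be a $p$-group. Then its only simple representation is $k$, so $\one$ generates $\cR_G$. Thus $\cR_G\simeq\Mod C^*(BG)$ as symmetric monoidal categories. Moreover, for any $\psi\colon G\to Q$ the right adjoint $\psi_*$ of restriction is conservative. Hence $\cR_G$ is the category of modules over the commutative algebra $\psi_*\one$ in $\cR_Q$ \cite[\S5.3]{MNN}.
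\item Let $H\to I$ be surjective, let $J\to I$ be any homomorphism, and let $\pi_0I$ be a $p$-group. Then
\[
C^*(BH)\otimes_{C^*(BI)}C^*(BJ)\simeq C^*(B(H\times_IJ)).
\]
This is the Eilenberg--Moore theorem \cite{Dw}. It applies because all spaces have finite type and $\pi_1(BI)$ acts nilpotently on each homology group of the fiber.
\end{enumerate}

\begin{definition}
The variety $X$ is \emph{$G$-smooth} if $\cC_G(X)$ is smooth over $\cR_G$. It is \emph{$G$-smooth at} a homogeneous prime $\fp\subset H_G$ if $\cC_G(X)_\fp$ is smooth over $\cR_G$, or equivalently over $(\cR_G)_\fp$.
\end{definition}

\begin{remark}
Let $G$ be connected and $k=\DR$. Let $\Omega$ be the de Rham sheaf of $BG$, and let $c\colon EG\times_GX\to BG$ be the projection. Extension of scalars along the quasi-isomorphisms $\DR\to\Omega$ and $\DR\to c^*\Omega$ gives monoidal equivalences compatible with $c^*$. They identify $\cR_G$ with $\Mod\Gamma(\Omega)$, and $\cC_G(X)$ with the derived category of the dg $\Gamma(\Omega)$-category of \cite[Def.~4.5]{LS}. So the two definitions of $G$-smoothness agree. For disconnected $G$, which is not considered in \cite{LS}, the base $\cR_G$ is in general larger than $\Mod C^*(BG)$.
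\end{remark}

\subsection{Vertices}

The algebra $H_G$ is finitely generated, and $H_H$ is a finite $H_G$-module for every subgroup $H\subset G$ \cite[\S2]{Q}. We say that $H$ \emph{supports} a homogeneous prime $\fp\subset H_G$ if $\fp$ contains the kernel of $H_G\to H_H$. Equivalent conditions are that $(H_H)_\fp\neq0$, and that some homogeneous prime of $H_H$ lies over $\fp$.

Call a group \emph{elementary} if it is a torus, for $p=0$, or a finite elementary abelian $p$-group, for $p>0$.

\begin{proposition}[Quillen; cf.\ \cite{Al} for $p=0$]\label{p:vertex}
There is an elementary subgroup $E\subset G$ that supports $\fp$ and is conjugate to a subgroup of every elementary subgroup supporting $\fp$.
\end{proposition}

\begin{proof}
For $p>0$ this is the stratification theorem \cite[\S\S10--11]{Q}, applied to a maximal compact subgroup and the prime $\fp\cap H^*(BG;\mathbb{F}_p)$.

For $p=0$ let $T$ be a maximal torus. Then $H_G$ is the ring of $N_G(T)$-invariants in $H_T$, so the primes $\fq$ over $\fp$ are conjugate. The characters $\chi$ with $c_1(\chi)\in\fq$ form a saturated lattice. Its annihilator $E$ is the smallest subtorus supporting $\fq$. Since every torus in $G$ is conjugate into $T$, the claim follows.
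\end{proof}

We call $E$ the \emph{vertex} of $\fp$. It is unique up to conjugacy and has the following properties.

\begin{enumerate}[label=(V\arabic*)]
\item A subgroup $H$ supports $\fp$ if and only if it contains a conjugate of $E$. For the nontrivial direction, take the vertex of a prime of $H_H$ over $\fp$.
\item Let $\fq\subset H_E$ be a homogeneous prime over $\fp$. Then $\fq$ has vertex $E$, and $c_1(\chi)\notin\fq$ for all nontrivial characters $\chi$ of $E$. Indeed, if $c_1(\chi)\in\fq$, then $\ker\chi$ supports $\fq$ and hence $\fp$, contradicting (V1).
\end{enumerate}

\begin{lemma}\label{l:vanishing}
Let $\fp$ have vertex $E$, and let $\fq\subset H_E$ be a homogeneous prime over $\fp$.
\begin{enumerate}
\item If $X$ is a nonsingular $G$-variety with $X^E=\emptyset$, then $H_G(X)_\fp=0$ and $\cC_G(X)_\fp=0$.
\item If $Y$ is a nonsingular $E$-variety, then $H_E(Y)_\fq\to H_E(Y^E)_\fq$ is an isomorphism.
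\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K\subset G$ be a maximal compact subgroup. As $X$ is an orientable manifold with finitely generated homology, it has finitely many $K$-orbit types by Mann's theorem \cite[IV.10]{Br}. For such a $K$-manifold, the localization theorem \cite[III.2]{Hs} says that $S^{-1}H_K(X)=0$ whenever each restriction $H_K\to H_{K_x}$ kills some element of the multiplicative set $S$.

By (V1) no $G_x$ supports $\fp$, so this applies to the homogeneous elements outside $\fp$. Hence some $s\notin\fp$ acts by zero on the constant sheaf of $X$. Tensoring shows that $s$ acts by zero on every object of $\cC_G(X)$.

(b) Apply (a) to the group $E$, the prime $\fq$ and the open subset $j\colon Y\setminus Y^E\to Y$. It shows that $j_!k$ becomes zero in $\cC_E(Y)_\fq$.
\end{proof}

\section{Smoothness of equivariant derived categories}\label{s:main}

\subsection{Smoothness of restriction functors}\label{s:restriction}

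We treat injective and surjective homomorphisms in turn.

\begin{proposition}\label{p:euler}
Let $H\subset G$ be a subgroup of codimension $d$, and put $e=c_d(\Lie G/\Lie H)\in H_H$. Let $\cR\to\cR_G$ be a morphism of rigid categories, and let $S\subset H_G$ be a multiplicative set of homogeneous elements. If $S^{-1}\cR_G$ is smooth over $\cR$, then so is $S^{-1}\cR_H[e^{-1}]$. In particular, $\cR_H[e^{-1}]$ is smooth over $\cR_G$.
\end{proposition}

\begin{proof}
Put $Y=G/H$ and identify $\cR_H$ with $\cC_G(Y)$. Let $f\colon Y\to\pt$ be the structure map, $\Delta$ the diagonal of $Y$, and $p_1,p_2\colon Y\times Y\to Y$ the projections. Consider the functor
\[
D^b_{G,c}(Y\times Y;k)\to\End_{\cR_G}(\cC_G(Y)),\qquad
\mathcal{K}\mapsto p_{2*}(\mathcal{K}\otimes p_1^*(?)).
\]
It sends $\Delta_*k$ to the identity. By smooth base change it sends the constant sheaf to $f^*f_*$.

Since $\Delta^!k=k[-2d]$, there are adjunction morphisms
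\[
\Delta_*k[-2d]\to k\to\Delta_*k.
\]
By the self-intersection formula, their composition is given by the equivariant Euler class of the normal bundle $TY$, which is $e$. We obtain $\cR_G$-linear transformations
\[
\id[-2d]\to f^*f_*\to\id
\]
whose composition is multiplication by $e$.

Let $u\colon S^{-1}\cR_G\to S^{-1}\cR_H[e^{-1}]$ be induced by $f^*$. After localization, the displayed transformations exhibit the identity as a retract of $uu^R$. Now apply Lemma~\ref{l:transport}.
\end{proof}

\begin{proposition}\label{p:surjective}
If $\psi\colon H\to I$ is surjective, then $\cR_H$ is smooth over $\cR_I$.
\end{proposition}

\begin{proof}
Let $N=\ker\psi$.

\textbf{Step 1:} Assume that $\pi_0H$ and $\pi_0N$ are $p$-groups. Then so are $\pi_0I$ and $\pi_0P$, where $P=H\times_IH$. By (E3) and (E4), bimodules over the $C^*(BI)$-algebra $C^*(BH)$ form the category $\Mod C^*(BP)\simeq\cR_P$. The diagonal bimodule corresponds to $\delta_*\one$, where $\delta\colon H\to P$ is the diagonal embedding. This object is compact by (E2).

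\textbf{Step 2:} Assume only that $\pi_0H$ is a $p$-group. The finite group $(N\cap H^0)/N^0$ is normal in the connected group $H^0/N^0$, hence abelian. Let $N'/N^0$ be its subgroup of elements whose order is invertible in $k$. Then $N'$ is normal in $H$, and $\psi$ factors as
\[
H\to H/N^0\to H/N'\to I.
\]
The first kernel is connected. The last kernel is an extension of a subgroup of $\pi_0H$ by a $p$-group. So Step~1 applies to both maps. The middle kernel is finite of order invertible in $k$. Hence the middle map induces a quasi-isomorphism on cochains of classifying spaces, and an equivalence of categories by (E3). Now use Corollary~\ref{c:transitive}.

\textbf{Step 3:} In general, let $H'\subset H$ be the preimage of a Sylow $p$-subgroup of $\pi_0H$, and put $I'=\psi(H')$. Then $\cR_{H'}$ is smooth over $\cR_{I'}$ by Step~2. Also $\cR_{I'}$ is smooth over $\cR_I$, by Proposition~\ref{p:euler} with $d=0$ and $e=1$. So $\cR_{H'}$ is smooth over $\cR_I$.

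For the finite map $f\colon H/H'\to\pt$, the functor $u=f_*\colon\cR_{H'}\to\cR_H$ has right adjoint $f^*$, and $uu^R=(f_*\one\otimes ?)$. The index of $H'$ is invertible in $k$, so $\one$ is a retract of $f_*\one$. Lemma~\ref{l:transport} finishes the proof.
\end{proof}

\subsection{Smoothness of homogeneous spaces}\label{s:homogeneous}

In this section and the next we fix a homomorphism $\phi\colon G\to Q$ and a homogeneous prime $\fp\subset H_G$ with vertex $E$. We put $Z=Z_Q(\phi(E))$.

\begin{theorem}\label{t:homogeneous}
For a homogeneous $G$-variety $\cO$ the following conditions are equivalent:
\begin{enumerate}
\item $\cC_G(\cO)_\fp$ is smooth over $\cR_Q$.
\item For every $x\in\cO^E$ the map $Z_{G_x}(E)^0\to Z^0/R_u(Z)$ is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
(b) $\Rightarrow$ (a): Write $\cO=G/H$. Choose a Levi subgroup $L\subset H$ and a Levi subgroup $M\subset Q$ containing $I:=\phi(L)$. Put $V=\Lie M/\Lie I$, and let $e\in H_I$ be its top Chern class.

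Let $E'\subset L$ be a $G$-conjugate of $E$. We claim that $V^{E'}=0$. By (b) and conjugation, $Z_H(E')^0$ surjects onto the reductive quotient of $Z_Q(\phi(E'))^0$. Such a surjection kills the unipotent radical. So (G1) gives
\[
\phi(Z_L(E')^0)=Z_M(\phi(E'))^0.
\]
Hence $(\Lie M)^{E'}\subset\Lie I$, and the claim follows by complete reducibility.

The claim says that the nonsingular $G$-variety $G\times_L(V\setminus0)$ has no $E$-fixed point. By Lemma~\ref{l:vanishing} we get $H_L(V\setminus0)_\fp=0$. The Gysin sequence shows that $e$ becomes invertible in $(H_L)_\fp$.

By (E1) and (E2) we have $\cC_G(\cO)_\fp\simeq(\cR_L)_\fp$. Proposition~\ref{p:surjective} and Lemma~\ref{l:localize} show that this category is smooth over $\cR_I$, and hence over $\cR_I[e^{-1}]$. The latter is smooth over $\cR_M\simeq\cR_Q$ by Proposition~\ref{p:euler}. Corollary~\ref{c:transitive} gives (a).

\medskip
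(a) $\Rightarrow$ (b): Let $x\in\cO^E$ and $H=G_x$. Choose a homogeneous prime $\fq\subset H_E$ over $\fp$.

\textbf{Step 1:} We shrink the stabilizer. Put
\[
J=E\cdot Z_H(E)^0,\qquad I=\phi(J).
\]
Both $\pi_0J$ and $\pi_0I$ are $p$-groups. Let $S\subset H_J$ consist of the homogeneous elements whose restriction to $E$ is not in $\fq$. This set contains the images of all homogeneous elements of $H_G\setminus\fp$.

The group $E$ acts on $\Lie H/\Lie J$ through nontrivial characters. So by (V2), $S$ also contains the top Chern class of this representation. Since $(\cR_H)_\fp$ is smooth over $\cR_Q$, Proposition~\ref{p:euler} and Lemma~\ref{l:localize} show that $S^{-1}\cR_J$ is smooth over $\cR_Q$.

\textbf{Step 2:} We change the base. Put $\Lambda=C^*(BE)_\fq$ and $\cL=(\cR_E)_\fq\simeq\Mod\Lambda$. Restriction gives morphisms of rigid categories
\begin{equation}\label{eq:chain}
\cR_Q\to\cR_I\to S^{-1}\cR_J\to\cL.
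\end{equation}
By (E3), the two middle categories are module categories over commutative algebras in $\cR_Q$. Let $B$ and $A$ be the images of these algebras in $\cL$. Thus
\begin{equation}\label{eq:AB}
\Mod B\simeq\cR_I\otimes_{\cR_Q}\cL,\qquad
\Mod A\simeq S^{-1}\cR_J\otimes_{\cR_Q}\cL,
\end{equation}
and \eqref{eq:chain} induces morphisms of commutative $\Lambda$-algebras $B\to A\to\Lambda$.

By Step~1, $A$ is smooth over $\Lambda$. So $A$ lies in the thick subcategory of bimodules generated by $A\otimes_\Lambda A$. Applying $?\otimes_A\Lambda$ shows that $\Lambda$ is a perfect $A$-module. Put
\[
A'=A\otimes_B\Lambda,\qquad
\Theta=\Lambda\otimes_B\Lambda=\Lambda\otimes_AA'.
\]
Then $\Theta$ is a perfect $A'$-module.

\textbf{Step 3:} We show that $H(\Theta)$ is finitely generated over $H(\Lambda)$. From \eqref{eq:AB} we get $\Mod A'\simeq S^{-1}\cR_J\otimes_{\cR_I}\cL$. By (E3) this means
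\[
A'\simeq S^{-1}C^*(BJ)\otimes_{C^*(BI)}\Lambda.
\]
By (E4), this is a localization of the cochain algebra of $B(J\times_IE)$. As $J\times_IE$ is a subgroup of $J\times E$, the algebra $H(A')$ is finite over the graded Noetherian ring
\[
\Gamma=S^{-1}H_J\otimes_k(H_E)_\fq.
\]
By Step~2, $H(\Theta)$ is finite over $\Gamma$ as well.

The two factors of $\Gamma$ act on $H(\Theta)$ through the left and the right copy of $\Lambda$ in $\Lambda\otimes_B\Lambda$. The two maps $\Lambda\to\Theta$ agree, because $B\to\Lambda$ is a morphism of $\Lambda$-algebras. So $\Gamma$ acts through $H(\Lambda)$, which proves the claim.

\textbf{Step 4:} We compute $\Theta$. Put $Y=Q/I$. Then $B=C^*_E(Y)_\fq$, and $B\to\Lambda$ is restriction to the base point. Lemma~\ref{l:vanishing}(b) and the K\"unneth formula give an equivalence of augmented $\Lambda$-algebras
\[
B\simeq\Lambda\otimes_kC^*(Y^E).
\]
Let $Y_0$ be the component of $Y^E$ containing the base point. Then
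\[
\Theta\simeq\Lambda\otimes_k\big(k\otimes_{C^*(Y_0)}k\big).
\]
Since $H(\Lambda)\neq0$, Step~3 shows that $k\otimes_{C^*(Y_0)}k$ has finite-dimensional cohomology. By Lemma~\ref{l:coconnective}, $Y_0$ is $k$-acyclic.

\textbf{Step 5:} We conclude by Poincar\'e duality. By (G2) we have $Y_0=Z^0/I'$, where $I'=Z^0\cap I$. Since $E$ is central in $J$, the group $I$ lies in $Z$. So $I'$ is open in $I$, and $\pi_0I'$ is a $p$-group.

Choose maximal compact subgroups $K'\subset I'$ and $K\subset Z^0$ with $K'\subset K$. Then $Y_0$ is homotopy equivalent to the closed connected manifold $K/K'$. Its orientation character factors through the $p$-group $\pi_0K'$, so it is $k$-orientable. Being $k$-acyclic, it is a point. Hence
\[
K\subset I^0=\phi(Z_H(E)^0).
\]
The image of $K$ is Zariski dense in $Z^0/R_u(Z)$, and (b) follows.
\end{proof}

\subsection{Reduction to homogeneous spaces}\label{s:reduction}

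\begin{theorem}\label{t:reduction}
For any $G$-variety $X$ the following conditions are equivalent:
\begin{enumerate}
\item $\cC_G(X)_\fp$ is smooth over $\cR_Q$.
\item Only finitely many orbits $\cO$ meet $X^E$, and for each of them $\cC_G(\cO)_\fp$ is smooth over $\cR_Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b): If $i\colon\cO\to X$ is the inclusion of an orbit, then $i^*i_*\cong\id$. Lemma~\ref{l:transport} with $u=i^*$ shows that $\cC_G(\cO)_\fp$ is smooth. It remains to prove finiteness.

The identity of $\cC_G(X)_\fp$ lies in the thick subcategory generated by finitely many functors $\theta_{\ell a_r,\ell b_r}$ with $a_r,b_r\in D^b_{G,c}(X;k)$. Put $b=\bigoplus b_r$. An $\cR_Q$-functor on $\cC_G(X)_\fp$ that kills $\ell b$ has zero composition with these functors, and is therefore zero.

Suppose that infinitely many orbits meet $X^E$. Partition $X^E$ into finitely many irreducible locally closed subvarieties on which the cohomology sheaves of $b$ are locally constant. One of them, say $W$, meets more than one orbit. So there is an orbit $\cO$ such that $\cO\cap W$ is nonempty and not Zariski dense in $W$. The complement of $\cO\cap W$ is then dense in $W$ for the classical topology. By the curve selection lemma there is a semialgebraic path $\gamma\colon[0,1)\to W$ with $\gamma^{-1}(\cO)=\{0\}$.

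Let $E$ act trivially on $[0,1)$, so that $\gamma$ is $E$-equivariant. With $\pi\colon[0,1)\to\pt$, consider
\[
\Psi=\pi_!\,\gamma^*\operatorname{res}^G_E\colon D^b_{G,c}(X;k)\to D^b_{E,c}(\pt;k).
\]
It has finite-dimensional values because $\gamma$ is semialgebraic. It is linear over $D^b_{G,c}(\pt;k)$ by the projection formula. So it induces an $\cR_G$-functor $\cC_G(X)_\fp\to(\cR_E)_\fp$.

The cohomology sheaves of $\gamma^*b$ are constant and $H^*_c([0,1);k)=0$. Hence $\Psi(b)=0$, and the induced functor is zero. On the other hand, $\Psi$ sends the constant sheaf on $\cO$, extended by zero, to $\one$. This object is nonzero in $(\cR_E)_\fp$, because $E$ supports $\fp$. We have reached a contradiction.

\medskip
(b) $\Rightarrow$ (a): We use Noetherian induction and may assume $X\neq\emptyset$. If one of the orbits meeting $X^E$ is open, call it $U$. Otherwise these finitely many orbits are nowhere dense, and we let $U$ be the complement of their closures in the nonsingular locus of $X$. In both cases $U$ is nonempty, open and $G$-stable. The category $\cC_G(U)_\fp$ is smooth, by (b) in the first case and by Lemma~\ref{l:vanishing}(a) in the second. For $F=X\setminus U$, the category $\cC_G(F)_\fp$ is smooth by induction.

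The inclusions $i\colon F\to X$ and $j\colon U\to X$ give a triangle
\[
i_*i^!\to\id\to j_*j^*
\]
in $\End_{\cR_Q}(\cC_G(X)_\fp)$. Its first term is $i_*(i_*)^R$, and its last term is $j_*(j_!)^R$. Both are compact by (E2) and Lemma~\ref{l:transport}. Hence the identity is compact.
\end{proof}

Theorems~\ref{t:homogeneous} and \ref{t:reduction} together prove Theorem~\ref{t:intro-relative}.

\subsection{Results concerning $G$-smoothness}\label{s:results}

We now take $Q=G$ and $\phi=\id$.

\begin{theorem}\label{t:local}
Let $\fp\subset H_G$ be a homogeneous prime with vertex $E$, and put $Z=Z_G(E)$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is $G$-smooth at $\fp$.
\item Only finitely many $G$-orbits $\cO$ meet $X^E$, and $R_u(Z)$ acts transitively on every connected component of each $\cO^E$.
\item $R_u(Z)$ has finitely many orbits in $X^E$.
\end{enumerate}
\end{theorem}

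\begin{proof}
By (G2), the component of $\cO^E$ through $x$ is $Z^0x$. The group $R_u(Z)$ is transitive on it if and only if $Z^0\cap G_x$ surjects onto $Z^0/R_u(Z)$. As the target is connected, this holds if and only if the identity component $Z_{G_x}(E)^0$ surjects. So (a) and (b) are equivalent by Theorem~\ref{t:intro-relative}. Clearly (b) implies (c).

Assume (c). Then only finitely many $G$-orbits meet $X^E$. The finitely many $R_u(Z)$-orbits in $Z^0x$ are permuted transitively by $Z^0$. They have equal dimension and are therefore closed in $Z^0x$. Since $Z^0x$ is connected, there is only one. This proves (b).
\end{proof}

\begin{corollary}\label{c:global}
The three conditions of Theorem~\ref{t:intro-global} are equivalent.
\end{corollary}

\begin{proof}
Take $\fp=H_G^{>0}$. Then $\cC_G(X)_\fp=\cC_G(X)$ and $E$ is trivial. By Theorem~\ref{t:local} it remains to show that a homogeneous space $G^0/H$ is an affine space if and only if $R_u(G)$ acts transitively on it.

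Homogeneous spaces of unipotent groups are affine spaces \cite[Lemma~4.12]{LS}. Conversely, let $G^0/H$ be an affine space, and choose maximal compact subgroups $K'\subset H$ and $K\subset G^0$ with $K'\subset K$. The closed manifold $K/K'$ is contractible, so $K=K'$. Hence $H$ surjects onto $G^0/R_u(G)$.
\end{proof}

Call an elementary subgroup $E$ \emph{bad} if $R_u(Z_G(E))$ has infinitely many orbits in $X^E$. Let $V_E$ be the closed set of homogeneous primes of $H_G$ supported by $E$.

\begin{corollary}\label{c:closed}
The set of homogeneous primes at which $X$ is not $G$-smooth is the union of the $V_E$ with $E$ bad. Finitely many $E$ suffice, so this set is closed.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:local} the set is contained in the union. Conversely, let $E$ be bad, and let $\fp_E$ be the preimage of the nilradical of $H_E$. This is a prime, and $H_G/\fp_E$ has Krull dimension equal to the rank of $E$. Hence no elementary subgroup of smaller rank supports $\fp_E$, and its vertex is $E$. So $X$ is not $G$-smooth at $\fp_E$. For $\fp\in V_E$ we have $\fp\supset\fp_E$, so $\cC_G(X)_{\fp_E}$ is a localization of $\cC_G(X)_\fp$. By Lemma~\ref{l:localize}, $X$ is not $G$-smooth at $\fp$.

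If $p>0$, there are only finitely many conjugacy classes of elementary subgroups \cite[Lemma~6.3]{Q}. If $p=0$, we may assume that $E$ lies in a fixed maximal torus $T$. This torus has finitely many distinct stabilizers in $X\sqcup\Lie G$. Replace $E$ by the identity component of the intersection of those stabilizers that contain it. This changes neither $X^E$ nor $Z_G(E)^0$, and it can only enlarge $V_E$. Only finitely many tori arise in this way.
\end{proof}

\begin{thebibliography}{MNN}

\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[Al]{Al} C.~Allday, \emph{The stratification of compact connected Lie group actions by subtori}, Pacific J. Math. \textbf{62} (1976), 311--327.

\bibitem[BDS]{BDS} P.~Balmer, I.~Dell'Ambrogio and B.~Sanders, \emph{Restriction to finite-index subgroups as \'etale extensions in topology, KK-theory and geometry}, Algebr. Geom. Topol. \textbf{15} (2015).

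\bibitem[BL]{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem[Br]{Br} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Dw]{Dw} W.~G. Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology \textbf{13} (1974), 255--265.

\bibitem[ELS]{ELS} A.~Elagin, V.~A. Lunts and O.~M. Schn\"urer, \emph{Smoothness of derived categories of algebras}, arXiv:1810.07626.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Vol.~I}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[HPS]{HPS} M.~Hovey, J.~H. Palmieri and N.~P. Strickland, \emph{Axiomatic stable homotopy theory}, Mem. Amer. Math. Soc. \textbf{128} (1997), no.~610.

\bibitem[Hs]{Hs} W.-Y. Hsiang, \emph{Cohomology theory of topological transformation groups}, Springer, 1975.

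\bibitem[KR]{KR} A.~A. Khan and C.~Ravi, \emph{Categorical concentration}, arXiv:2308.01652.

\bibitem[LS]{LS} V.~A. Lunts and O.~M. Schn\"urer, \emph{Smoothness of equivariant derived categories}, arXiv:1205.3132.

\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

\bibitem[Q]{Q} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. \textbf{94} (1971), 549--602.

\bibitem[Tr]{Tr} D.~Treumann, \emph{Smith theory and geometric Hecke algebras}, Math. Ann. \textbf{375} (2019), 595--628.

\end{thebibliography}

\end{document}
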